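\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\ch}{ch}
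\DeclareMathOperator{\tr}{tr}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Knum}{K_{\mathrm{num}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Disconnected stability manifolds in even dimension]{Disconnected stability manifolds of even-dimensional Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the powers of a spherical twist to move a connected component of the space of Bridgeland stability conditions. We use it to prove that in every even dimension $d\ge 4$ there is a simply connected Calabi--Yau manifold whose stability manifold has infinitely many connected components. Such manifolds were previously known only in odd dimension.
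\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Stability conditions on triangulated categories were introduced by Bridgeland \cite{Br07}, following Douglas's work on D-branes on Calabi--Yau manifolds. For a smooth projective variety $X$, the numerical stability conditions on $\Db(X)$ form a complex manifold $\Stab(X)$, on which the autoequivalences of $\Db(X)$ act. One would like to describe the group of autoequivalences through the topology of this manifold. The first things to decide are whether $\Stab(X)$ is connected, and whether the known autoequivalences preserve a given component.

A \emph{strict Calabi--Yau manifold} is a simply connected smooth projective variety $X$ of dimension $d\ge 2$ with $\omega_X\cong\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<d$. An object $A\in\Db(X)$ is then \emph{spherical} if $\Hom^*(A,A)\cong\bC\oplus\bC[-d]$. Every spherical object determines an autoequivalence $T_A$, its spherical twist \cite{ST01}.

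The model case is $d=2$, where $X$ is a K3 surface. Bridgeland described a distinguished component of $\Stab(X)$ and conjectured that it is simply connected and preserved by all autoequivalences \cite{Br08}. This is a theorem in Picard rank one \cite{BB17}. In arbitrary rank, contractibility of the distinguished component has been announced in \cite{FLL26}, and transitivity of the action on the set of components is the main result of \cite{K3comp}.

Odd dimensions behave differently. Nordskova showed that the stability manifold of a very general quintic threefold has infinitely many components \cite{Nor26}, and Ouchi and Yoshida found strict Calabi--Yau manifolds with this property in every odd dimension $d\ge3$ \cite{OY26}. Both arguments use a symmetry that acts trivially on the numerical Grothendieck group and carries a spherical object $A$ to an \emph{orthogonal} spherical object $B$. As observed in \cite{OY26}, such a pair exists only when $d$ is odd, because
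\begin{equation}\label{E:parity}
0=\chi(A,B)=\chi(A,A)=1+(-1)^d.
\end{equation}
The even-dimensional examples with trivial canonical bundle in \cite{OY26} are products with abelian varieties. This leaves open whether a strict Calabi--Yau manifold of even dimension can have a disconnected stability manifold.

We show that it can, in every even dimension $d\ge 4$. The first step is to remove the orthogonality hypothesis altogether.

\begin{introthm}[= Corollary \ref{C:spherical}]\label{T:A}
Let $X$ be a smooth projective variety of dimension at least two. Let $\Phi$ be an autoequivalence of $\Db(X)$ that acts trivially on the numerical Grothendieck group and fixes a point of a component $\Sigma\subset\Stab(X)$. If $A$ is a spherical object and $\Phi(A)$ is not a shift of $A$, then the components $T_A^m\Sigma$, for $m\in\bZ$, are pairwise distinct.
\end{introthm}

The proof compares the phases of $A$ under high powers of the twists along $A$ and $B=\Phi(A)$. If $T_A^m$ preserves $\Sigma$, then $T_B^m(A)$ has the same Harder--Narasimhan phases as $T_A^m(A)=A[m(1-d)]$. For large $m$ these all lie below the phases of $A$, so the natural morphism $A\to T_B^m(A)$ vanishes. This forces $A$ into the thick subcategory generated by $B$. The same argument applies to $\bP$-twists.

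The second step is to find, in even dimension, a spherical object that is moved by a numerically trivial symmetry. We use the torsion in the Picard group of an Enriques surface $S$. The line bundles $M$ and $M\otimes\omega_S$ become isomorphic on the K3 cover of $S$. For suitable $M$ and $n\ge2$, however, their tautological bundles remain distinct on the universal cover of the Hilbert scheme $S^{[n]}$.

\begin{introthm}[= Theorem \ref{T:main} + Theorem \ref{T:hilb}]\label{T:B}
Let $E_1$ and $E_2$ be non-isogenous elliptic curves, and let $S$ be the Enriques quotient of the Kummer surface of $E_1\times E_2$ defined in Setup \ref{S:enriques}. For $n\ge2$, let $X$ be the universal cover of $S^{[n]}$, which is a strict Calabi--Yau manifold of dimension $2n$.
\begin{enumerate}
\item There are a spherical vector bundle $A$ of rank $n$ on $X$ and a point $\sigma\in\Stab(X)$ such that the stability conditions $T_A^m\sigma$, for $m\in\bZ$, lie in pairwise distinct components. Those with $m$ even have the same central charge. \vspace{2mm}
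\item $\Stab(S^{[n]})$ also has infinitely many connected components.
\end{enumerate}
\end{introthm}

The two spherical bundles $A$ and $B$ that occur in the proof satisfy
\[
\Hom^*(A,B)\cong\bC[-2]\oplus\bC[2-2n].
\]
Thus they are not orthogonal, in agreement with \eqref{E:parity}. Together with the odd-dimensional examples, Theorem \ref{T:B} gives the following.

\begin{introthm}[= Corollary \ref{C:alldim}]\label{T:C}
For every $d\ge3$ there is a strict Calabi--Yau manifold of dimension $d$ whose stability manifold has infinitely many connected components.
\end{introthm}

\begin{rem}
Theorem \ref{T:B} concerns a two-parameter family of Enriques surfaces, and we do not prove it for a general Enriques surface. We also do not settle the corresponding questions for hyperk\"ahler manifolds or for smooth projective surfaces.
\end{rem}

We prove the criterion in \S\ref{S:criterion}, construct the symmetry in \S\ref{S:involution}, and construct the spherical bundles in \S\ref{S:hilbert}.

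\subsection*{Related work}

The idea of separating components by means of a numerically trivial symmetry is due to Nordskova \cite{Nor26}, and Lemma \ref{L:openclosed} below is taken from that argument. Ouchi and Yoshida \cite{OY26} extended it to Galois symmetries and to families. What Theorem \ref{T:A} adds is the phase estimate of Proposition \ref{P:drift}, which replaces orthogonality. The invariant stability conditions that we need come from Li's existence theorem \cite{Li26} and its refinements \cite{LLL26,Che26}.

The geometric ingredients also have a history. The surfaces in Setup \ref{S:enriques} are Lieberman's examples of Enriques surfaces with a numerically trivial involution; see Mukai and Namikawa \cite{MN84}. The Calabi--Yau covers of $S^{[n]}$ were found by Nieper-Wi{\ss}kirchen \cite{NW09} and by Oguiso and Schr\"oer \cite{OS11}. Exceptional objects on $S^{[n]}$, and the spherical objects that they induce on the cover, were studied by Krug and Sosna \cite{KS15}.

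\subsection*{Notation and Conventions}

We work over $\bC$. For a smooth projective variety $X$, we write $\Db(X)$ for its bounded derived category of coherent sheaves, and all functors are derived. We put $\Hom^i(F,G)=\Hom(F,G[i])$ and write $\Hom^*(F,G)$ for the resulting graded vector space. The group $\Knum(X)$ is the quotient of $K_0(X)$ by the kernel of the Euler form $\chi$. An autoequivalence, or an automorphism of $X$, is \emph{numerically trivial} if it acts as the identity on $\Knum(X)$.

For an object $A$, we denote by $\thick(A)$ the smallest strictly full triangulated subcategory that contains $A$ and is closed under direct summands. When $\omega_X$ is not trivial, a spherical object $A$ is also required to satisfy $A\otimes\omega_X\cong A$.

\section{Components from twists}\label{S:criterion}

Throughout this section, $X$ is a smooth projective variety of dimension $d\ge2$.

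\subsection{Preliminaries on stability conditions}

We first fix our conventions.

\begin{defn}[\cite{Br07}]
A \emph{stability condition} on $X$ is a pair $\sigma=(Z,\cP)$, consisting of a homomorphism $Z\colon\Knum(X)\to\bC$ and full additive subcategories $\cP(\phi)\subset\Db(X)$ for $\phi\in\bR$, such that
\begin{enumerate}
\item $\cP(\phi+1)=\cP(\phi)[1]$, and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item every nonzero object has a finite filtration with nonzero factors in $\cP(\phi_1),\dots,\cP(\phi_r)$ for some $\phi_1>\dots>\phi_r$;
\item $Z(F)\in\bR_{>0}\cdot e^{i\pi\phi}$ for every nonzero $F\in\cP(\phi)$; and
\item for some norm on $\Knum(X)\otimes\bR$, one has $\lVert F\rVert\le|Z(F)|$ for all $\phi$ and all $F\in\cP(\phi)$.
\end{enumerate}
\end{defn}

Condition (4) is the support property with respect to the full numerical Grothendieck group. For an object $F$ with a filtration as in (2), we write $\phi^+_\sigma(F)=\phi_1$ and $\phi^-_\sigma(F)=\phi_r$. By (1),
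\begin{equation}\label{E:vanishing}
\Hom(F,G)=0\quad\text{whenever}\quad\phi^-_\sigma(F)>\phi^+_\sigma(G).
\end{equation}

The set $\Stab(X)$ of stability conditions is a Hausdorff space, and the map $\Stab(X)\to\Hom(\Knum(X),\bC)$ given by $(Z,\cP)\mapsto Z$ is a local homeomorphism \cite{Br07,Bay19}. An autoequivalence $\Phi$ acts on $\Stab(X)$ by the homeomorphism $\Phi(Z,\cP)=(Z\circ\Phi^{-1},\Phi(\cP))$, so that
\begin{equation}\label{E:action}
\phi^\pm_{\Phi\sigma}(F)=\phi^\pm_\sigma(\Phi^{-1}F).
\end{equation}

\begin{lem}\label{L:openclosed}
If a numerically trivial autoequivalence $\Phi$ fixes one point of a connected component $\Sigma\subset\Stab(X)$, then it fixes every point of $\Sigma$.
\end{lem}

\begin{proof}
The fixed locus of $\Phi$ is closed because $\Stab(X)$ is Hausdorff. Suppose that $\Phi\sigma=\sigma$, and choose an open neighborhood $U$ of $\sigma$ on which the central charge map is injective. For $\tau\in U\cap\Phi^{-1}U$, the points $\tau$ and $\Phi\tau$ lie in $U$ and have the same central charge, so they coincide. Hence the fixed locus is also open.
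\end{proof}

To produce fixed points we use two known results. The first is Li's construction \cite{Li26}, developed further in \cite{LLL26}; the support property with respect to all of $\Knum(X)$ is due to Cheng \cite{Che26}.

\begin{thm}\label{T:Li}
Let $i\colon X\hookrightarrow\bP^N$ be a closed embedding. There is $(Z,\cP)\in\Stab(\bP^N)$ such that the homomorphism $Z\circ i_*$ and the subcategories
\[
\cP_X(\phi)=\{F\in\Db(X): i_*F\in\cP(\phi)\}
\]
define a stability condition on $X$.
\end{thm}

\begin{thm}[Polishchuk]\label{T:Pol}
A connected algebraic group acting on a smooth projective variety acts trivially on its stability manifold.
\end{thm}

This is \cite[Thm.~3.5.1]{Pol07}; see also \cite{FLZ22}. The cited theorem assumes that the heart is noetherian, which holds when $Z$ takes values in $\bQ+i\bQ$. Such stability conditions meet every component, so the general case follows from Lemma \ref{L:openclosed}.

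\begin{cor}\label{C:fixed}
If $h$ is an involution of $X$, then $h^*$ fixes a point of $\Stab(X)$.
\end{cor}

\begin{proof}
Let $L_0$ be a very ample line bundle. Then $L=L_0\otimes h^*L_0$ is very ample and $h^*L\cong L$. Thus the embedding $i\colon X\hookrightarrow\bP^N$ given by $|L|$ satisfies $i\circ h=\bar h\circ i$ for some $\bar h\in\PGL_{N+1}(\bC)$, and $i_*h^*\cong\bar h^*i_*$. By Theorem \ref{T:Pol}, $\bar h^*$ fixes every stability condition on $\bP^N$. It follows that $h^*$ fixes the stability condition on $X$ given by Theorem \ref{T:Li}.
\end{proof}

\subsection{High powers of a twist}

Our argument uses only two properties of spherical twists, which we isolate.

\begin{defn}\label{D:twist}
Let $A\in\Db(X)$ be nonzero and let $s>0$ be an integer. An autoequivalence $T$ is a \emph{twist of degree $s$ along $A$} if
\begin{enumerate}
\item $T(A)\cong A[-s]$; and
\item for every $F\in\Db(X)$ there is a morphism $F\to T(F)$ whose cone lies in $\thick(A)$.
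\end{enumerate}
\end{defn}

If $\Phi$ is any autoequivalence, then $\Phi T\Phi^{-1}$ is a twist of the same degree along $\Phi(A)$.

\begin{ex}\label{Ex:twists}
The following autoequivalences are twists in this sense.
\begin{enumerate}
\item For a spherical object $A$, the autoequivalence $T_A$ of \cite{ST01} fits into exact triangles
\[
\RHom(A,F)\otimes A\to F\to T_A(F).
\]
It is a twist of degree $d-1$ along $A$. \vspace{2mm}
\item For a $\bP^n$-object $A$, with $d=2n$, the $\bP$-twist of \cite{HT06} is a twist of degree $2n$ along $A$. \vspace{2mm}
\item Suppose that $\omega_X$ has order two and that $\cE$ is exceptional, meaning $\Hom^*(\cE,\cE)=\bC$. Put $\cE'=\cE\otimes\omega_X$. Then $(\cE,\cE')$ is an exceptional cycle, so by \cite{BPP17} (see also \cite{KS15}) there is an autoequivalence $T$ with exact triangles
\[
\big(\RHom(\cE,F)\otimes\cE\big)\oplus\big(\RHom(\cE',F)\otimes\cE'\big)\to F\to T(F),
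\]
where the first map is evaluation. Serre duality gives $\Hom^*(\cE',\cE)\cong\Hom^*(\cE,\cE')\cong\bC[-d]$. Hence $T(\cE)\cong\cE'[1-d]$ and $T(\cE')\cong\cE[1-d]$, and $T$ is a twist of degree $d-1$ along $\cE\oplus\cE'$.
\end{enumerate}
\end{ex}

\begin{prop}\label{P:drift}
Let $T$ be a twist of degree $s$ along $A$, let $T'$ be a twist along $B$, and let $\sigma\in\Stab(X)$. Suppose that $T^{-m}\sigma=T'^{-m}\sigma$ for an integer $m$ with
\[
ms>\phi^+_\sigma(A)-\phi^-_\sigma(A).
\]
Then $A\in\thick(B)$.
\end{prop}

\begin{proof}
Note that $m>0$. Composing the morphisms of Definition \ref{D:twist}(2) gives
\[
\eta\colon A\to T'(A)\to\cdots\to T'^m(A),
\]
and the cone of $\eta$ lies in $\thick(B)$ by the octahedral axiom. On the other hand, \eqref{E:action} and the hypothesis give
\[
\phi^+_\sigma(T'^mA)=\phi^+_{T'^{-m}\sigma}(A)=\phi^+_{T^{-m}\sigma}(A)=\phi^+_\sigma(T^mA)=\phi^+_\sigma(A)-ms<\phi^-_\sigma(A).
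\]
So $\eta=0$ by \eqref{E:vanishing}. Its cone is therefore $T'^m(A)\oplus A[1]$, and $A\in\thick(B)$.
\end{proof}

\subsection{The separation criterion}

\begin{thm}\label{T:criterion}
Let $\Phi$ be a numerically trivial autoequivalence that fixes a point of a component $\Sigma\subset\Stab(X)$. Let $T$ be a twist along an object $A$ with $A\notin\thick(\Phi(A))$. Then the components $T^m\Sigma$, for $m\in\bZ$, are pairwise distinct.
\end{thm}

\begin{proof}
Otherwise $T^k\Sigma=\Sigma$ for some $k>0$. Let $s$ be the degree of $T$, fix $\sigma\in\Sigma$, and choose a multiple $m$ of $k$ with $ms>\phi^+_\sigma(A)-\phi^-_\sigma(A)$. Both $\sigma$ and $T^{-m}\sigma$ lie in $\Sigma$, so they are fixed by $\Phi$ by Lemma \ref{L:openclosed}. The twist $T'=\Phi T\Phi^{-1}$ along $\Phi(A)$ therefore satisfies
\[
T'^{-m}\sigma=\Phi T^{-m}\Phi^{-1}\sigma=\Phi T^{-m}\sigma=T^{-m}\sigma.
\]
Proposition \ref{P:drift} gives $A\in\thick(\Phi(A))$, which is a contradiction.
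\end{proof}

For spherical objects, the following standard lemma simplifies the hypothesis.

\begin{lem}\label{L:thick}
Let $A$ and $B$ be objects whose graded endomorphism algebras vanish in negative degrees and are one-dimensional in degree zero. Suppose that $\Hom^1(B,B)=0$. If $A\in\thick(B)$, then $A$ is a shift of $B$.
\end{lem}

\begin{proof}
The finite direct sums of copies of $B$ form a semisimple abelian category, which is closed under extensions and has no morphisms of negative degree. It is therefore the heart of a bounded t-structure on the triangulated subcategory generated by $B$ \cite[1.3.13--1.3.14]{BBD}. A triangulated category with a bounded t-structure is idempotent complete \cite{LC07}, so this subcategory is $\thick(B)$.

Let $p\le q$ be the smallest and largest degrees in which $A$ has nonzero cohomology for this t-structure. Then
\[
\Hom^{p-q}(A,A)\cong\Hom(H^q(A),H^p(A))\ne0,
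\]
because both cohomology objects are nonzero sums of copies of $B$. Hence $p=q$ and $A\cong B^{\oplus r}[-p]$. Finally $r=1$, since $\Hom(A,A)=\bC$.
\end{proof}

\begin{cor}\label{C:spherical}
Let $\Phi$ and $\Sigma$ be as in Theorem \ref{T:criterion}. Let $A$ be a spherical object or a $\bP^n$-object, and let $T$ be the associated twist. If $\Phi(A)$ is not a shift of $A$, then the components $T^m\Sigma$, for $m\in\bZ$, are pairwise distinct.
\end{cor}

\begin{proof}
Since $d\ge2$, Lemma \ref{L:thick} applies to $A$ and $B=\Phi(A)$, and shows that $A\notin\thick(\Phi(A))$. Now apply Theorem \ref{T:criterion}.
\end{proof}

\section{A numerically trivial involution}\label{S:involution}

\subsection{The Enriques surfaces}

\begin{setup}\label{S:enriques}
Let $E_1$ and $E_2$ be non-isogenous elliptic curves, and fix nonzero points $u\in E_1[2]$ and $v\in E_2[2]$. Let $Y$ be the Kummer surface of $E_1\times E_2$, that is, the minimal resolution of $(E_1\times E_2)/\{\pm1\}$. The formulas
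\[
\iota(x,y)=(x+u,-y+v),\qquad\eps(x,y)=(x,-y)
\]
define involutions of $E_1\times E_2$ that commute with each other and with $-1$. They induce commuting involutions of $Y$, which we denote by the same letters. Since $u\neq0$ and $v\ne0$, there is no point $z\in E_1\times E_2$ with $\iota(z)=\pm z$, so $\iota$ acts freely on $Y$. We fix the following notation:
\begin{itemize}
\item $S=Y/\langle\iota\rangle$, which is an Enriques surface;
\item $\rho\colon Y\to S$ is the quotient map; and
\item $g$ is the involution of $S$ induced by $\eps$.
\end{itemize}
\end{setup}

Recall that $H^*(S,\cO_S)=\bC$, that $\omega_S$ has order two, and that $\omega_S$ generates the kernel of $\rho^*\colon\Pic(S)\to\Pic(Y)$.

\begin{prop}\label{P:linebundle}
There is a line bundle $M$ on $S$ such that
\begin{enumerate}
\item $g^*M\cong M\otimes\omega_S$; and
\item every line bundle numerically equivalent to $M$ or to $M^{-1}$ has vanishing cohomology in all degrees.
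\end{enumerate}
\end{prop}

\begin{proof}
For $p\in E_1[2]$ and $q\in E_2[2]$, let $V_p$ and $H_q$ be the strict transforms in $Y$ of the images of $\{p\}\times E_2$ and $E_1\times\{q\}$. Let $R_{pq}$ be the exceptional curve over $(p,q)$. These are smooth rational curves. The curve $R_{pq}$ meets each of $V_p$ and $H_q$ transversally in one point, and there are no other intersections among them. The involution $\eps$ preserves each of these curves and fixes $V_p$ pointwise. The involution $\iota$ sends $V_p$, $H_q$ and $R_{pq}$ to $V_{p+u}$, $H_{q+v}$ and $R_{p+u,q+v}$.

\medskip
\emph{An elliptic pencil.} Choose representatives $p_1,p_2$ for $E_1[2]/\langle u\rangle$ and $q_1,q_2$ for $E_2[2]/\langle v\rangle$. Put
\[
D=\sum_iV_{p_i}+\sum_jH_{q_j}+\sum_{i,j}R_{p_iq_j}.
\]
This is a cycle of eight $(-2)$-curves, so it is nef of square zero. A nonzero nef class of square zero on a K3 surface is a multiple of the fiber class of an elliptic fibration \cite[\S3]{PSS71}. As $D$ is reduced and connected, it is a single fiber of such a fibration $t\colon Y\to\bP^1$.

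The cycle $\iota(D)$ is a fiber of $t\circ\iota$. It is disjoint from $D$, so it is contracted by $t$. Hence the two fibrations have the same fibers. We regard $t$ as a rational function with divisor $D-\iota(D)$. After rescaling $t$ we have $\iota^*t=1/t$.

Since $\eps$ preserves $D$ and $\iota(D)$, the function $\eps^*t$ is a scalar multiple of $t$. The involution $\eps$ is nontrivial and fixes $V_{p_1}$ pointwise, so it acts by $-1$ on the conormal line at a general point of $V_{p_1}$. This line is spanned by $dt$, because $V_{p_1}$ has multiplicity one in $D$. Therefore $\eps^*t=-t$.

\medskip
\emph{Its half-fibers.} The fibers $D_\pm=\{t=\pm1\}$ are preserved by $\iota$ and exchanged by $\eps$. Thus $D_\pm=\rho^*C_\pm$ for nef divisors $C_\pm$ of square zero on $S$, and $g$ exchanges $C_+$ and $C_-$. The function $(t-1)/(t+1)$ has divisor $D_+-D_-$ and changes sign under $\iota$. It follows that $\cO_S(C_+-C_-)$ is nontrivial and has trivial pullback to $Y$. Hence
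\begin{equation}\label{E:halffibers}
\cO_S(C_+-C_-)\cong\omega_S.
\end{equation}

\medskip
\emph{An invariant curve.} Choose $y_0\in E_2$ with $2y_0=v$, and let $D'\subset Y$ be the image of $E_1\times\{y_0\}$. This is a smooth fiber of $Y\to E_2/\{\pm1\}$, and it is preserved by $\iota$ and by $\eps$. So $D'=\rho^*C'$ for a $g$-invariant nef divisor $C'$ of square zero. The curve $D'$ meets each $V_p$ transversally in one point and is disjoint from all $H_q$ and $R_{pq}$. Therefore $D\cdot D'=2$, and $C_\pm\cdot C'=1$.

\medskip
Now put $M=\cO_S(C_+-C')$. Then $g^*M\cong\cO_S(C_--C')$, and (1) follows from \eqref{E:halffibers}. For (2), let $N$ be numerically equivalent to $M$ or to $M^{-1}$. We have $M\cdot C_+=-1$ and $M^{-1}\cdot C'=-1$, and $C_+$ and $C'$ are nef, so $H^0(N)=0$. The same applies to $N^{-1}\otimes\omega_S$, so $H^2(N)=0$. Finally $N^2=-2$, so $\chi(N)=1+N^2/2=0$ and $H^1(N)=0$.
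\end{proof}

\begin{lem}\label{L:hodge}
For every $k\ge1$, the diagonal action of $\eps$ on $Y^k$ fixes the class of every algebraic cycle in $H^*(Y^k,\bQ)$.
\end{lem}

\begin{proof}
Put $\Theta=H^1(E_1,\bQ)\otimes H^1(E_2,\bQ)$. The Hodge structure $H^*(Y,\bQ)$ is the direct sum of $\Theta$ and Hodge structures of Tate type. The latter are $H^0(Y)$, $H^4(Y)$, $H^2(E_1)$, $H^2(E_2)$, and the lines spanned by the sixteen curves $R_{pq}$. The involution $\eps$ acts by $-1$ on $\Theta$ and trivially on the other summands. By the K\"unneth formula, $H^*(Y^k,\bQ)$ is a direct sum of Tate twists of tensor powers $\Theta^{\otimes r}$, on which $\eps$ acts by $(-1)^r$.

It suffices to show that $\Theta^{\otimes r}$ has no nonzero Hodge class when $r$ is odd. Since $E_1$ and $E_2$ are not isogenous, the Hodge group of $E_1\times E_2$ is the product of the Hodge groups of the factors \cite{Imai76}. In particular it contains $(-1,1)$. This element fixes every Hodge class, and it acts on $\Theta^{\otimes r}$ by $(-1)^r$.
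\end{proof}

\subsection{The Calabi--Yau cover}\label{S:cover}

Fix $n\ge2$. Write $S^{(n)}=S^n/\fS_n$ for the symmetric power and $S^{[n]}\to S^{(n)}$ for the Hilbert--Chow morphism. The following holds for every Enriques surface.

\begin{thm}[{\cite{NW09}, \cite[Thm.~3.1]{OS11}}]\label{T:OS}
The fundamental group of $S^{[n]}$ has order two, and the universal cover $\pi\colon X\to S^{[n]}$ is a strict Calabi--Yau manifold of dimension $2n$. The canonical bundle $\omega$ of $S^{[n]}$ has order two, and $\pi_*\cO_X\cong\cO_{S^{[n]}}\oplus\omega$.
\end{thm}

We need a description of $X$ that is compatible with $\eps$. Let $K\subset\langle\iota\rangle^n$ be the subgroup of elements with an even number of nontrivial entries, and put
\[
W=Y^n/K,\qquad Q=W/\fS_n.
\]
Then $W$ is smooth, and $W\to S^n$ is an \'etale double cover.

\begin{lem}\label{L:model}
The morphism $Q\to S^{(n)}$ is an \'etale double cover, and there is a diagram of cartesian squares
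\[
\begin{tikzcd}
X\arrow[r]\arrow[d,"\pi"']&Q\arrow[d]&W\arrow[l]\arrow[d]\\
S^{[n]}\arrow[r]&S^{(n)}&S^n.\arrow[l]
\end{tikzcd}
\]
\end{lem}

\begin{proof}
The varieties $Q$ and $S^{(n)}$ are the quotients of $Y^n$ by $K\rtimes\fS_n$ and $\langle\iota\rangle^n\rtimes\fS_n$. Suppose that an element $(\iota^{e_1},\dots,\iota^{e_n};w)$ of the larger group fixes a point of $Y^n$. Because $\iota$ acts freely, the sum of the $e_i$ over each cycle of $w$ is even. The element therefore lies in $K\rtimes\fS_n$. So the residual involution acts freely on $Q$, which proves the first claim.

The map $W\to S^n\times_{S^{(n)}}Q$ is a morphism of $\bZ/2$-torsors over $S^n$, hence an isomorphism. Finally, $Q$ is connected and the Hilbert--Chow morphism is proper with connected fibers. Thus $S^{[n]}\times_{S^{(n)}}Q$ is a connected \'etale double cover of $S^{[n]}$, and it is $X$ by Theorem \ref{T:OS}.
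\end{proof}

The diagonal action of $\eps$ on $Y^n$ commutes with $\langle\iota\rangle^n\rtimes\fS_n$. It induces involutions of $W$ and $Q$, which we again call $\eps$. Let $g^{[n]}$ be the involution of $S^{[n]}$ induced by $g$. Both $g^{[n]}$ and $\eps$ cover the involution of $S^{(n)}$ induced by $g$, so they define an involution
\begin{equation}\label{E:h}
h=(g^{[n]},\eps)\quad\text{of}\quad X=S^{[n]}\times_{S^{(n)}}Q,
\end{equation}
with $\pi\circ h=g^{[n]}\circ\pi$.

\subsection{The action on the numerical Grothendieck group}

We compute Euler characteristics on $X$ through the derived McKay correspondence. Let $I$ be the fiber product $S^{[n]}\times_{S^{(n)}}S^n$ with its reduced structure. By Bridgeland--King--Reid \cite{BKR01} and Haiman \cite{Hai01}, pullback to $I$ followed by pushforward to $S^n$ is an equivalence
\[
\Psi_0\colon\Db(S^{[n]})\to\Db_{\fS_n}(S^n)
\]
onto the equivariant derived category. In the same way, $I\times_{S^{(n)}}Q\subset X\times_QW$ defines a functor $\Psi\colon\Db(X)\to\Db_{\fS_n}(W)$.

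\begin{lem}\label{L:mckay}
The functor $\Psi$ is fully faithful, and $\Psi\circ h^*\cong\eps^*\circ\Psi$.
\end{lem}

\begin{proof}
The kernel of $\Psi_0$ lives on the fiber product over $S^{(n)}$. By Lemma \ref{L:model}, $\Psi$ and its right adjoint are obtained from $\Psi_0$ and its right adjoint by base change along the \'etale morphism $Q\to S^{(n)}$. So the unit of adjunction for $\Psi$ is an isomorphism on every object pulled back from $S^{[n]}$. Every $F\in\Db(X)$ is a direct summand of $\pi^*\pi_*F$, so the unit is an isomorphism on all objects. The second claim holds because $I\times_{S^{(n)}}Q$ is preserved by $(h,\eps)$.
\end{proof}

\begin{prop}\label{P:numtrivial}
The involutions $h$ of $X$ and $g^{[n]}$ of $S^{[n]}$ are numerically trivial.
\end{prop}

\begin{proof}
The claim for $g^{[n]}$ follows from the claim for $h$, because $\pi^*$ multiplies the Euler form by two. By Lemma \ref{L:mckay}, it suffices to show that the equivariant Euler form satisfies $\chi(F,\eps^*G)=\chi(F,G)$ for all $F,G\in\Db_{\fS_n}(W)$.

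For $w\in\fS_n$, the fixed locus $W^w$ is smooth and projective. The restriction of $G$ to $W^w$ splits into eigencomplexes $G_\zeta$ for $w$, indexed by roots of unity, and we put
\[
\ch_w(G)=\sum_\zeta\zeta\cdot\ch(G_\zeta)\in H^*(W^w,\bC).
\]
The holomorphic Lefschetz formula \cite[\S4]{AS68} gives
\begin{equation}\label{E:lefschetz}
\chi(F,G)=\frac1{n!}\sum_{w\in\fS_n}\sum_i(-1)^i\tr\big(w\mid\Hom^i_W(F,G)\big)
=\frac1{n!}\sum_{w\in\fS_n}\int_{W^w}\gamma_w(F)\cdot\ch_w(G),
\end{equation}
where the class $\gamma_w(F)\in H^*(W^w,\bC)$ does not depend on $G$. Since $\eps$ commutes with $w$, we have $\ch_w(\eps^*G)=\eps^*\ch_w(G)$. The class $\ch_w(G)$ is a complex linear combination of classes of algebraic cycles. So by \eqref{E:lefschetz} it is enough to show that $\eps$ fixes all such classes on $W^w$.

Number the cycles of $w$ from $1$ to $k$, and let $c(i)$ be the number of the cycle containing $i$. For $e\in\{0,1\}^n$ define
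\[
j_e\colon Y^k\to W,\qquad(z_1,\dots,z_k)\mapsto\big[\iota^{e_1}z_{c(1)},\dots,\iota^{e_n}z_{c(n)}\big].
\]
Applying $w$ to this tuple changes an even number of its entries by $\iota$, so $j_e$ lands in $W^w$. Conversely, a point of $W^w$ lies over a $w$-fixed point of $S^n$, so it is in the image of some $j_e$. We obtain a finite surjective morphism $\coprod_eY^k\to W^w$. It commutes with $\eps$ acting diagonally on each copy of $Y^k$, because $\eps$ commutes with $\iota$. Pullback along this morphism is injective on cohomology and preserves algebraic classes. The claim now follows from Lemma \ref{L:hodge}.
\end{proof}

\section{The case of Hilbert schemes and their covers}\label{S:hilbert}

We keep the notation of \S\ref{S:involution}. In particular, $n\ge2$.

\subsection{Tautological bundles}

For a line bundle $N$ on $S$, let $N^{[n]}$ be the tautological bundle on $S^{[n]}$. It has rank $n$, and its fiber at a subscheme $\xi\subset S$ is $H^0(\xi,N|_\xi)$. Krug \cite{Krug14} proved that for line bundles $N_1$ and $N_2$ on any smooth projective surface there is an isomorphism of graded vector spaces
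\begin{equation}\label{E:krug}
\begin{split}
\Hom^*(N_1^{[n]},N_2^{[n]})\cong{}&\big(\Hom^*(N_1,N_2)\otimes\Sym^{n-1}H^*(\cO_S)\big)\\
&\oplus\big(H^*(N_1^{-1})\otimes H^*(N_2)\otimes\Sym^{n-2}H^*(\cO_S)\big).
\end{split}
\end{equation}
Let $M$ be the line bundle of Proposition \ref{P:linebundle}, and put
\[
\cE_+=M^{[n]},\qquad\cE_-=(M\otimes\omega_S)^{[n]},\qquad A=\pi^*\cE_+,\qquad B=\pi^*\cE_-.
\]

\begin{lem}\label{L:bundles}
The bundles $\cE_\pm$ are exceptional, and the bundles $A$ and $B$ are spherical. Moreover,
\begin{enumerate}
\item $(g^{[n]})^*\cE_+\cong\cE_-$ and $h^*A\cong B$;
\item $\Hom^*(A,B)\cong\bC[-2]\oplus\bC[2-2n]$; and
\item $A\notin\thick(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{P:linebundle}(2), the second summand of \eqref{E:krug} vanishes for $N_1,N_2\in\{M,M\otimes\omega_S\}$. Since $H^*(\cO_S)=\bC$ and $H^*(\omega_S)=\bC[-2]$, we get
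\[
\Hom^*(\cE_\pm,\cE_\pm)=\bC,\qquad\Hom^*(\cE_\pm,\cE_\mp)=\bC[-2].
\]
For any $F,G\in\Db(S^{[n]})$, Theorem \ref{T:OS} and Serre duality give
\[
\Hom^i(\pi^*F,\pi^*G)\cong\Hom^i(F,G)\oplus\Hom^i(F,G\otimes\omega)\cong\Hom^i(F,G)\oplus\Hom^{2n-i}(G,F)^\vee.
\]
This shows that $A$ and $B$ are spherical, and it proves (2).

Tautological bundles are compatible with automorphisms of $S$, so $(g^{[n]})^*M^{[n]}\cong(g^*M)^{[n]}$. Now (1) follows from Proposition \ref{P:linebundle}(1) and the identity $\pi\circ h=g^{[n]}\circ\pi$.

Because $n\ge2$, part (2) gives $\Hom(A,B)=0$. So the vector bundles $A$ and $B$ are not isomorphic, and neither is a shift of the other. Thus (3) follows from Lemma \ref{L:thick}.
\end{proof}

\subsection{The case of the Calabi--Yau cover}

\begin{thm}\label{T:main}
There is $\sigma\in\Stab(X)$ such that the stability conditions $T_A^m\sigma$, for $m\in\bZ$, lie in pairwise distinct components of $\Stab(X)$. Those with $m$ even have the same central charge.
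\end{thm}

\begin{proof}
By Corollary \ref{C:fixed}, the involution $h$ of \eqref{E:h} fixes some $\sigma\in\Stab(X)$. It is numerically trivial by Proposition \ref{P:numtrivial}, and $A\notin\thick(h^*A)$ by Lemma \ref{L:bundles}. The first claim is Theorem \ref{T:criterion} with $\Phi=h^*$ and $T=T_A$.

The twist $T_A$ acts on $\Knum(X)$ by $\alpha\mapsto\alpha-\chi(A,\alpha)[A]$. This map is an involution because $\chi(A,A)=2$, which gives the second claim.
\end{proof}

\begin{cor}\label{C:alldim}
For every $d\ge3$ there is a strict Calabi--Yau manifold of dimension $d$ whose stability manifold has infinitely many connected components.
\end{cor}

\begin{proof}
For $d=2n$ this follows from Theorems \ref{T:OS} and \ref{T:main}. For odd $d\ge3$, consider a smooth complete intersection of type $(2,d+1)$ in $\bP^{d+2}$ whose defining quadric is smooth. It is a strict Calabi--Yau manifold by adjunction and the Lefschetz hyperplane theorem. Its stability manifold has infinitely many components by the main theorem of \cite{OY26}.
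\end{proof}

\begin{rem}
The construction says nothing about K3 surfaces. For $n=1$ we would have $X=Y$ and $A\cong\rho^*M\cong B$. Accordingly, the second summand in Lemma \ref{L:bundles}(2) would sit in degree zero.
\end{rem}

\subsection{The case of the Hilbert scheme}

\begin{thm}\label{T:hilb}
The manifold $\Stab(S^{[n]})$ has infinitely many connected components.
\end{thm}

\begin{proof}
Put $G_\pm=\cE_\pm\oplus(\cE_\pm\otimes\omega)$ and $\Phi=(g^{[n]})^*$. The autoequivalence $\Phi$ is numerically trivial by Proposition \ref{P:numtrivial}, and it fixes a stability condition by Corollary \ref{C:fixed}. By Lemma \ref{L:bundles}(1) we have $\Phi(G_+)\cong G_-$. Since $\cE_+$ is exceptional, Example \ref{Ex:twists}(3) provides a twist along $G_+$.

We have $\pi^*G_+\cong A^{\oplus2}$ and $\pi^*G_-\cong B^{\oplus2}$. If $G_+$ belonged to $\thick(G_-)$, then $A$ would belong to $\thick(B)$, contrary to Lemma \ref{L:bundles}(3). The result follows from Theorem \ref{T:criterion}.
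\end{proof}

\end{document}
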